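\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\bg}{\overline{g}}

\begin{document}

\title[Beyond the balanced lower bound inequalities]{Linear inequalities beyond the balanced\\ generalized lower bound theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $h$-numbers of a balanced simplicial $d$-polytope satisfy the inequalities $\bg_i\geq 0$ conjectured by Klee and Novik and proved by Juhnke-Kubitzke and Murai. For arbitrary simplicial polytopes, the analogous inequalities imply all other linear inequalities. We show that this fails in the balanced case. If $k$ lies between a constant multiple of $(\log d)^2$ and $(d-2)/6$, then $\bg_k$ is at most a constant, depending only on $d$, times the sum of the other balanced $g$-numbers. The same holds for the sum of the $\bg_s$ with $(\frac12+\varepsilon)k\leq s\leq k$. The proof rests on a stability theorem: a balanced sphere whose higher balanced $g$-numbers are small is, up to few facets, a sum of cross-polytopes modulo $2$.
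\end{abstract}

\maketitle

\section{Introduction}

A basic problem in face enumeration is to find all linear inequalities satisfied by the face numbers of a class of polytopes. For simplicial polytopes it was solved around 1980. This paper concerns the same problem for balanced simplicial polytopes, and shows that the answer suggested by the classical case is wrong.

Let us recall the classical case. Write $f_i(P)$ for the number of $i$-dimensional faces of a simplicial $d$-polytope $P$, and put
$$h_i(P)=\sum_{j=0}^i(-1)^{i-j}\binom{d-j}{i-j}f_{j-1}(P),\qquad D=\Big\lfloor \frac d2\Big\rfloor .$$
One has $h_i=h_{d-i}$, and the differences $g_i=h_i-h_{i-1}$ are nonnegative for $1\leq i\leq D$, as conjectured by McMullen and Walkup \cite{MW} and proved by Stanley \cite{St1}. These inequalities cannot be improved. For each $k\leq D$ there are polytopes with $n$ vertices such that $g_i$ has order $n^i$ for $i\leq k$ and vanishes for $k<i\leq D$ \cite{MW,BL}. Hence the vectors $(g_1,\dots,g_D)$ span a cone whose closure is the nonnegative orthant.

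The polytope $P$ is \emph{balanced} if its vertices can be colored with $d$ colors so that adjacent vertices have different colors. Klee and Novik \cite{KN} introduced the \emph{balanced $g$-numbers} $\bg_i=ih_i-(d-i+1)h_{i-1}$. In terms of the normalized $h$-numbers $q_i=h_i/\binom di$, these are
\begin{equation}\label{eq:gq}
\bg_i=i\binom di(q_i-q_{i-1}).
\end{equation}
The following theorem was conjectured in \cite{KN} and proved by Juhnke-Kubitzke and Murai \cite[Theorem 1.3]{JM}.

\begin{theorem}[Balanced generalized lower bound inequality]\label{thm:JM}
Every balanced simplicial $d$-polytope satisfies $\bg_i\geq0$ for $1\leq i\leq D$.
\end{theorem}

Its equality case was treated by Adiprasito \cite[Section 8]{Ad}, a version for manifolds was given in \cite{JMNS}, and Oba \cite{Ob} proved a multigraded Lefschetz theorem for balanced homology spheres. For the finer flag $f$-vectors, a hardness result for the recognition problem appears in \cite{Ha}. As far as we know, these works leave open whether Theorem \ref{thm:JM} is the complete list of linear inequalities for the $h$-numbers.

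\begin{question}\label{q}
Let $\mathrm{Cone}_d\subseteq\RR^D$ be the closed convex cone spanned by the vectors $(\bg_1,\dots,\bg_D)$ of balanced simplicial $d$-polytopes. Is $\mathrm{Cone}_d$ the nonnegative orthant?
\end{question}

The answer is yes for $d\leq5$ (Remark \ref{rem:rays}). For cubical polytopes, Adin, Kalmanovich and Nevo \cite{AKN} showed that the corresponding cone contains the orthant in every dimension. Our main result gives a negative answer to Question \ref{q}. Throughout, a \emph{sphere} is a simplicial homology sphere over $\FF_2$, so all statements about spheres apply to boundary complexes of simplicial polytopes. Logarithms are natural.

\begin{theorem}\label{thm:main}
For each $d$ there is a constant $K$ with the following property. Let $0<\varepsilon\leq\frac12$, let $k$ be an integer with
$$600\,\varepsilon^{-3}(\log d)^2\leq k\leq\frac{d-2}6,$$
and let $J$ be the set of integers $s$ with $(\frac12+\varepsilon)k\leq s\leq k$. Then every balanced $(d-1)$-sphere satisfies
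$$\sum_{s\in J}\bg_s\ \leq\ K\sum_{1\leq s\leq D,\ s\notin J}\bg_s .$$
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(i)] If $4800(\log d)^2\leq k\leq\frac{d-2}6$, then the $k$th coordinate ray is not in $\mathrm{Cone}_d$. Thus, as $d\to\infty$, at least $(\frac13-o(1))D$ of the $D$ extreme rays of the orthant are missing.
\item[(ii)] Let $d,k,\varepsilon$ be as in Theorem \ref{thm:main}. A balanced simplicial $d$-polytope with $n$ vertices and $\bg_{k+1}=0$ has $O(n^{(\frac12+\varepsilon)k})$ facets.
\end{itemize}
\end{corollary}

Part (ii) should be compared with the polytopes above, which have $g_{k+1}=0$ and order $n^k$ facets. It shows that the Billera--Lee theorem has no direct balanced analogue (see also Remark \ref{rem:known}).

Theorem \ref{thm:main} is a consequence of a family of inequalities whose left-hand sides are explicit. For $1\leq t<k$ put
$$M(d,k,t)=\sum_{0\leq a\leq\min\{t,\,3\sqrt t\}}2^{a-t}\binom{k-1}{t-a}\binom da .$$

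\begin{theorem}\label{thm:explicit}
For each $d$ there is a constant $K$ such that, for $1\leq t<k\leq\frac{d-2}6$, every balanced $(d-1)$-sphere satisfies
$$\sum_{i=0}^{k-1}\left(\binom it-M(d,k,t)\right)\binom di(q_k-q_i)\ \leq\ K(q_D-q_k).$$
\end{theorem}

To prove this we describe the spheres for which $q_D-q_k$ is small. A \emph{box} is the boundary complex of a cross-polytope, obtained by choosing two vertices of each color and taking the join of these pairs. A box need not be a subcomplex of the sphere.

\begin{theorem}\label{thm:stable}
For each $d$ there is a constant $K$ with the following property. Let $1\leq k\leq\frac{d-2}6$ and let $\Delta$ be a balanced $(d-1)$-sphere. There is a set $\cB$ of at most $q_D$ boxes on the vertex set of $\Delta$ such that
\begin{itemize}
\item[(i)] every face of a box in $\cB$ with at most $d-3k$ vertices is a face of $\Delta$;
\item[(ii)] the set of facets that lie in an odd number of boxes of $\cB$ differs from the set of facets of $\Delta$ in at most $K(q_D-q_k)$ elements.
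\end{itemize}
\end{theorem}

The new inequalities come from an obstruction to gluing cross-polytopes. Perles and Shephard \cite{PS} showed that a cross-polytope of high dimension cannot be the type of all facets of a polytope. We prove a combinatorial statement in the same spirit: among the boxes that surround a face of large codimension, some two must agree in almost all of the remaining colors. On the other hand, two boxes of $\cB$ rarely agree in $k$ colors. Comparing these facts gives Theorem \ref{thm:explicit}.

We do not determine $\mathrm{Cone}_d$. The constants have not been optimized, and our results give new information only in high dimension.

Section \ref{sec:algebra} contains the algebraic part of the argument, including the case $q_D=q_k$ of Theorem \ref{thm:stable}. Section \ref{sec:boxes} gives counting lemmas for families of boxes. In Section \ref{sec:proofs} we prove Theorems \ref{thm:stable}, \ref{thm:explicit} and \ref{thm:main}, in this order.

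\section{Stanley--Reisner rings of balanced spheres}\label{sec:algebra}

We begin with notation; see \cite{St} for background. A simplicial complex $\Delta$ of dimension $d-1$ is a sphere if, for each face $F$ including $\emptyset$, the link $\lk(F)$ has the $\FF_2$-homology of a sphere of dimension $d-1-\#F$. The \emph{size} of $F$ is $\#F$. Suppose that $\Delta$ is balanced, with a fixed coloring $\kappa$ by a set $C$ of $d$ colors, and let $V_c$ be the set of vertices of color $c$. A set $F$ of vertices with distinct colors is \emph{colorful}, and $\kappa(F)$ is its \emph{type}. The link of a face $F$ is a balanced sphere with color set $C\setminus\kappa(F)$.

For $S\subseteq C$, let $\Delta_S$ consist of the faces whose type is contained in $S$, let $f_S$ be the number of faces of type $S$, and define the flag $h$-numbers by $f_S=\sum_{U\subseteq S}h_U$. Then $q_i$ is the average of $h_S$ over the sets $S$ of size $i$.

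A \emph{chain of type $S$} is an $\FF_2$-linear combination of colorful sets of type $S$. If $S$ and $T$ are disjoint, the space of chains of type $S\cup T$ is the tensor product of the spaces for $S$ and $T$. Thus a chain of type $C$ is a matrix with rows of type $S$ and columns of type $C\setminus S$, and we call the rank of this matrix its \emph{$S$-rank}. For a chain $z$ and a colorful set $F$, the chain $z/F$ is the sum of the sets $G\setminus F$ over the terms $G\supseteq F$ of $z$. We write $z(\Gamma)$ for the sum of the facets of a pure complex $\Gamma$. So $z(\Delta)/F$ equals $z(\lk(F))$ if $F\in\Delta$, and is zero otherwise. Let $Z_S(\Delta)$ be the space of cycles of type $S$ in $\Delta_S$.

Let $\KK$ be a field of characteristic $2$ and let $\KK[\Delta]$ be the Stanley--Reisner ring, with $x_F=\prod_{v\in F}x_v$. If $\Theta$ is a linear system of parameters (l.s.o.p.), then $A=\KK[\Delta]/(\Theta)$ is Gorenstein with socle degree $d$. Brion's formula (see \cite[Section 2.5]{KX}) gives an isomorphism $\deg_\Delta\colon A_d\to\KK$ with two properties that we need. First, $\deg_\Delta(f)$ is a sum over the facets $G$ of $\Delta$ of terms that depend only on $G$, $f$ and $\Theta$. Second, $\deg_\Delta(x_G)$ is the inverse of the determinant of the coefficients of $\Theta$ on the facet $G$. Put $\theta_c=\sum_{v\in V_c}x_v$.

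\begin{lemma}\label{lem:basic}
Let $\Delta$ be a balanced sphere and $S\subseteq C$.
\begin{itemize}
\item[(i)] $\dim Z_S(\Delta)=h_S=h_{C\setminus S}$. The chains $z(\Delta)/F$ with $\kappa(F)=C\setminus S$ span $Z_S(\Delta)$. In particular, $z(\Delta)$ has $S$-rank $h_S$.
\item[(ii)] If $Q\subseteq C\setminus S$, then $\sum_{F\in\Delta,\ \kappa(F)=Q}h_S(\lk(F))=\sum_{U\subseteq Q}h_{S\cup U}(\Delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
The forms $\theta_c$ are an l.s.o.p., and the component $A_S$ of multidegree $S$ of the quotient has dimension $h_S$ \cite{St0}. It is spanned by the $x_F$ of type $S$, subject to the relations $\theta_cx_{F'}=0$ with $\kappa(F')=S\setminus\{c\}$, so its dual space is $Z_S(\Delta)\otimes\KK$. The perfect pairing of $A_S$ and $A_{C\setminus S}$ is given on monomials by the matrix $z(\Delta)$. This proves (i). Part (ii) follows by M\"obius inversion from $\sum_Ff_S(\lk(F))=f_{S\cup Q}(\Delta)$.
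\end{proof}

Our one deep input is the theorem of Papadakis and Petrotou \cite{PP}, in the form of \cite[Theorems 1.1 and 1.2]{KX}.

\begin{theorem}\label{thm:PP}
Let $\Delta$ be a $(d-1)$-sphere. Let $\KK$ be obtained from a field of characteristic $2$ by adjoining indeterminates $a_{i,v}$, and let $A$ be the quotient of $\KK[\Delta]$ by the forms $\sum_va_{i,v}x_v$, $1\leq i\leq d$.
\begin{itemize}
\item[(i)] If $d=2s$ and $0\neq u\in A_s$, then $u^2\neq0$.
\item[(ii)] Multiplication by $(\sum_vx_v)^{d-2i}$ is a bijection $A_i\to A_{d-i}$ for $i\leq d/2$.
\end{itemize}
\end{theorem}

From now on $\KK=\FF_2(a_{i,v},b_v)$ is a rational function field. For $c\in C$ and $U\subseteq C$ put $y_c=\sum_{v\in V_c}b_vx_v$ and $y_U=\prod_{c\in U}y_c$. Given $T\subseteq C$ of even size $2s$, let $\Theta_T$ consist of the $2s$ forms $\sum_{\kappa(v)\in T}a_{i,v}x_v$, and put
$$A(T)=\KK[\Delta]/\big(\Theta_T,\ \theta_c:c\notin T\big).$$
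This is a quotient by an l.s.o.p.\ of the mixed kind used in \cite[Section 2]{JM}. For $U\subseteq C\setminus T$, let $A(T)_{U,j}$ be the component that has degree one in each color of $U$, degree zero in the other colors outside $T$, and total degree $j$ in the colors of $T$. By \cite[Lemma 2.3(ii)]{JM},
$$\dim A(T)_{U,j}=\sum_{S\subseteq T,\ \#S=j}h_{S\cup U}.$$
The next lemma is close to the use of anisotropy in \cite{Ob}.

\begin{lemma}\label{lem:aniso}
Let $\#T=2s$, $W=C\setminus T$ and $A=A(T)$. If $0\neq u\in A_{\emptyset,s}$, then $y_Wu^2\neq0$. In particular, multiplication by $y_U$ is an injection $A_{\emptyset,s}\to A_{U,s}$ for every $U\subseteq W$.
\end{lemma}

\begin{proof}
The algebra $A$ is defined over $\KK_0=\FF_2(a_{i,v})$. After clearing denominators, $u=\sum_mb^mu_m$, where the $b^m$ are distinct monomials in the $b_v$ and the $u_m$ are defined over $\KK_0$. Then
$$y_Wu^2=\sum_{F\in\Delta,\ \kappa(F)=W}\ \sum_m\Big(\prod_{v\in F}b_v\Big)b^{2m}\,x_Fu_m^2,$$
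and the monomials in the $b_v$ that occur here are pairwise distinct. So $y_Wu^2=0$ forces $x_Fu_m^2=0$ for all $F$ and $m$. Multiplication by $x_F$ defines a map from $\KK_0[\lk(F)]/(\Theta_T)$ to $A$, which is injective in the top degree $2s$. By Theorem \ref{thm:PP}(i), $u_m$ vanishes in $\KK_0[\lk(F)]/(\Theta_T)$. Hence $x_Fu_m=0$ for all $F$, so $u_mA_{W,s}=0$, and $u_m=0$ by duality.
\end{proof}

Denote the dimension of the cokernel of $y_U$ in Lemma \ref{lem:aniso} by
$$\delta_\Delta(T,U)=\sum_{S\subseteq T,\ \#S=s}(h_{S\cup U}-h_S)\geq0 .$$
Its average over all disjoint $T,U$ with $\#T=2s$ and $\#U=j$ is $\binom{2s}s(q_{s+j}-q_s)$. Taking $j=1$ gives $q_0\leq\dots\leq q_D$, which is Theorem \ref{thm:JM} for spheres. As $q_i=q_{d-i}$, we also get
\begin{equation}\label{eq:delta}
\delta_\Delta(T,U)=O(q_D-q_k)\qquad\text{whenever }\#T\geq2k .
\end{equation}
Here and below, implied constants depend only on $d$. We call $\Delta$ \emph{$k$-flat} if $\delta_\Delta(T,U)=0$ for all $T$ of size $2k$ and all $U$. Then $q_k=q_{k+1}=\dots=q_{d-k}$.

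A \emph{box of type $S$} is a join $B$ of two-element sets $B_c\subseteq V_c$, $c\in S$. For $F\in B$ we write $B/F=B_{S\setminus\kappa(F)}$. A family of boxes of type $C$ is \emph{$k$-independent} if, for every $S\subseteq C$ of size $k$, the chains $z(B_S)$ of its members are linearly independent. The same then holds for all larger $S$. In particular, two members that agree in $k$ colors are equal. We need an easy case of Kruskal's uniqueness theorem \cite{Kr}.

\begin{lemma}\label{lem:unique}
Suppose that $\sum_\alpha a_\alpha\otimes b_\alpha\otimes c_\alpha=\sum_\beta a'_\beta\otimes b'_\beta\otimes c'_\beta$ over $\FF_2$, and that each of the six families of vectors is linearly independent. Then the two sums have the same terms. In particular, if $\#C\geq3k$, a chain of type $C$ equals $\sum_{B\in\cB}z(B)$ for at most one $k$-independent set $\cB$.
\end{lemma}

\begin{proof}
Contracting the first factor shows that the $b_\alpha\otimes c_\alpha$ and the $b'_\beta\otimes c'_\beta$ are bases of the same space. A sum of $j$ elements of either basis is a matrix of rank $j$. So the two bases coincide, and then so do the corresponding first factors.
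\end{proof}

For a complex $\Gamma$ whose colors lie in a set $T$ of size $2k$, put $E(\Gamma)=(\KK[\Gamma]/(\Theta_T))_k$. The proof below turns a tensor with equal flattening ranks into a commutative algebra, an idea that goes back to Strassen \cite{Str}.

\begin{proposition}\label{prop:flat}
Let $k\geq1$, and let $L$ be a $k$-flat balanced sphere with a color set $C$ of size $m\geq5k$.
\begin{itemize}
\item[(i)] There is a unique $k$-independent set $\cB(L)$ of boxes of type $C$ such that $z(L)=\sum_{B\in\cB(L)}z(B)$.
\item[(ii)] Every face of size at most $m-k$ of a box in $\cB(L)$ is a face of $L$.
\item[(iii)] If $\#T=2k$, the restriction map $E(L_T)\to\bigoplus_{B\in\cB(L)}E(B_T)$ is bijective.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Fix $T$ of size $2k$, and put $W=C\setminus T$, $A=A(T)$ and $E=A_{\emptyset,k}=E(L_T)$. By flatness, $y_U\colon E\to A_{U,k}$ is bijective for every $U\subseteq W$. So for $u\in A_{U,0}$ we can define $\varphi(u)\in\mathrm{End}(E)$ by
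$$uw=y_U\,\varphi(u)(w)\qquad(w\in E).$$
We have $\varphi(y_c)=1$. If $u\in A_{U,0}$ and $u'\in A_{U',0}$ with $U\cap U'=\emptyset$, then
\begin{equation}\label{eq:commute}
\varphi(uu')=\varphi(u)\varphi(u')=\varphi(u')\varphi(u).
\end{equation}
If $\varphi(u)=0$, then $uE=0$, so $uA_{W\setminus U,2k}=0$, and $u=0$ by duality. Hence $\cA_U=\varphi(A_{U,0})$ has dimension $h_U$, and $\cA_U\subseteq\cA_{U'}$ for $U\subseteq U'\subseteq W$.

Since $T$ was arbitrary, $h_U\leq h_{U\cup\{c\}}$ whenever $\#U<m-2k$. The averages $q_j$ are constant for $k\leq j\leq m-k$. Therefore $h_U$ takes a single value $n$ on all $U$ with $k\leq\#U\leq m-2k$. Thus $\cA_U$ is the same space $\cA$ for all $U\subseteq W$ with $\#U\geq k$. Applying \eqref{eq:commute} to two disjoint such sets shows that $\cA$ is a commutative algebra of dimension $n$. It is generated by the operators $\pi_v=\varphi(x_v)$ with $\kappa(v)\in W$.

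The elements of $\cA=\cA_W$ are self-adjoint for the form $\langle w,w'\rangle=\deg_L(y_Www')$ on $E$, which is anisotropic by Lemma \ref{lem:aniso}. If $a\in\cA$ and $a^2=0$, then $\langle aw,aw\rangle=0$ for all $w$, so $a=0$. Hence $\cA$ is a product of fields $\KK_\alpha$, and accordingly $E=\bigoplus_\alpha E_\alpha$ with $E_\alpha\neq0$.

Let $c\in W$. We have $\sum_{v\in V_c}\pi_v=0$ and $\sum_{v\in V_c}b_v\pi_v=1$. So for each $\alpha$, at least two of the $\pi_v$ with $v\in V_c$ are nonzero in $\KK_\alpha$. On the other hand, $x_vE$ is a quotient of $E(\lk(v)_T)$. As $\lk(v)_T$ is Cohen--Macaulay \cite{St0}, Lemma \ref{lem:basic}(ii) gives
$$\sum_{v\in V_c}\mathrm{rank}\,\pi_v\leq\sum_{v\in V_c}\ \sum_{S\subseteq T,\ \#S=k}h_S(\lk(v))=\sum_{S\subseteq T,\ \#S=k}(h_S+h_{S\cup\{c\}})=2\dim E .$$
It follows that exactly two of them, say $\pi_v$ and $\pi_{v'}$, are nonzero in $\KK_\alpha$, and both equal $(b_v+b_{v'})^{-1}$ there. Consequently $\KK_\alpha=\KK$, there are $n$ indices $\alpha$, and the pairs $\{v,v'\}$ define a box $B^\alpha$ of type $W$ for each $\alpha$.

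Let $U\subseteq W$ with $\#U\geq k$. The $\alpha$-component of the isomorphism $\varphi\colon A_{U,0}\to\cA=\KK^n$ is a nonzero multiple of the functional given by $z(B^\alpha_U)$. So the chains $z(B^\alpha_U)$ form a basis of $Z_U(L)$. By Lemma \ref{lem:basic}(i),
$$z(L)=\sum_\alpha z(B^\alpha)\otimes w_\alpha$$
with linearly independent chains $w_\alpha$ of type $T$. Now repeat the construction with a set $T'\subseteq W$ of size $2k$ in place of $T$. At least $k$ colors lie outside $T\cup T'$, so Lemma \ref{lem:unique} applies to the two resulting expressions and the partition of $C$ into $T$, $T'$ and the rest. It shows that each $w_\alpha$ is the chain of a box. Thus $z(L)$ is a sum of $n$ boxes. They are $k$-independent because $z(L)$ has $S$-rank $n$ whenever $\#S=k$. Uniqueness follows from Lemma \ref{lem:unique}.

(ii) If $F$ is such a face, then $z(L)/F=\sum_{B\ni F}z(B/F)$ is nonzero by independence.

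(iii) Both sides have dimension $n\binom{2k}k$. Let $u$ be in the kernel, and let $F\in L$ have type $C\setminus T$. Since $z(\lk(F))=\sum_{B\ni F}z(B_T)$, Brion's formula gives
$$\deg_{\lk(F)}(uu')=\sum_{B\ni F}\deg_{B_T}(uu')=0$$
for all $u'\in E(L_T)$. So $u$ vanishes in $E(\lk(F))$. Thus $x_Fu=0$ in $A(T)$ for all $F$, and $u=0$ by duality.
\end{proof}

\section{Families of cross-polytopes}\label{sec:boxes}

In this section $\cB$ is any finite family of boxes of type $C$, with repetitions allowed. Let $f(\cB)$ be the number of distinct facets of its members. For $S\subseteq C$, let $r_S(\cB)$ be the dimension of the span of the chains $z(B_S)$, $B\in\cB$. For a colorful set $F$, let $\cB/F$ be the family of the boxes $B/F$ with $F\in B\in\cB$. Finally, put
$$\sigma(\cB)=f(\cB)-\sum_{S\subseteq C}r_S(\cB).$$

\begin{lemma}\label{lem:rank}
For disjoint $Q,S\subseteq C$, we have
$$\sum_{\kappa(F)=Q}r_S(\cB/F)\geq\sum_{U\subseteq Q}r_{S\cup U}(\cB).$$
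In particular, $\sigma(\cB)\geq0$.
\end{lemma}

\begin{proof}
By induction on $\#Q$ it suffices to treat $Q=\{c\}$. Let $Y_S(\cB)$ be the span of the chains $z(B_S)$. The summation map $\bigoplus_{v\in V_c}Y_S(\cB/v)\to Y_S(\cB)$ is surjective. The map $z\mapsto(z/v)_v$ embeds $Y_{S\cup\{c\}}(\cB)$ in its kernel, because each box has two vertices of color $c$. This gives the inequality. For the last claim take $Q=C$ and $S=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $T\subseteq C$, and let $F$ run over the colorful sets of type $C\setminus T$. Then
$$\sum_F\sigma(\cB/F)\leq\sigma(\cB)\qquad\text{and}\qquad\sum_Fr_T(\cB/F)\leq\sigma(\cB)+\sum_{S\supseteq T}r_S(\cB).$$
\end{lemma}

\begin{proof}
Since $f(\cB)=\sum_Ff(\cB/F)$, we have
$$\sigma(\cB)=\sum_F\sigma(\cB/F)+\sum_{S\subseteq T}\Big(\sum_Fr_S(\cB/F)-\sum_{U\subseteq C\setminus T}r_{S\cup U}(\cB)\Big).$$
Every term on the right is nonnegative by Lemma \ref{lem:rank}.
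\end{proof}

Call a family \emph{closed} if it is nonempty and each of its facets lies in exactly two members. The next lemma is our substitute for the theorem of Perles and Shephard.

\begin{lemma}\label{lem:PS}
Let $\cK$ be a closed family of boxes of type $T$, where $\#T=t\geq1$, and suppose that $\sigma(\cK)=0$. Then two members of $\cK$ share a facet and agree in all but at most $3\sqrt t$ colors.
\end{lemma}

\begin{proof}
Let $\cK$ have $m$ members, and write $r_S=r_S(\cK)$. Then $f:=f(\cK)=m2^{t-1}=\sum_Sr_S$. Let $\rho$ be the number of distinct ridges, that is, faces of size $t-1$. Apply Lemma \ref{lem:rank} to the restrictions of $\cK$ to the sets $T\setminus\{c\}$, and use $r_S\leq m$. We get
$$\rho\geq\sum_{S\subseteq T}(t-\#S)r_S\geq\frac{tf}2-m\sum_{\#S>t/2}\Big(\#S-\frac t2\Big).$$
A uniformly random subset of $T$ has a size that is symmetric about $t/2$, with standard deviation $\sqrt t/2$. So the last sum is at most $2^{t-2}\sqrt t$, and $tf-2\rho\leq f\sqrt t$.

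Let $\nu(R)\geq2$ be the number of facets containing the ridge $R$. Then $\sum_R(\nu(R)-2)=tf-2\rho$, and hence
$$\sum_{\nu(R)\geq3}\nu(R)\leq3\sum_R(\nu(R)-2)\leq3f\sqrt t .$$
So some facet $G$ has at most $3\sqrt t$ ridges with $\nu(R)\geq3$. Let $B$ and $B'$ be the members containing $G$. If the ridge of $G$ that omits the color $c$ lies in only two facets, then $B_c=B'_c$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In this section $\Delta$ is a balanced sphere with a color set $C$ of size $d$, and $k\geq1$ satisfies $d\geq6k+2$. We write
$$\eta=q_D-q_k .$$

We first prepare the proof of Theorem \ref{thm:stable}. The plan is to decompose most links by Proposition \ref{prop:flat} and to glue the resulting boxes. A face $e\in\Delta$ of size $k$ is \emph{good} if $\lk(e)$ is $k$-flat, and \emph{bad} otherwise. The link of $e$ has $d-k\geq5k$ colors, so for good $e$ we may put $\cB(e)=\cB(\lk(e))$.

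There are $O(\eta)$ bad faces. Indeed, let $Q,T,U$ be pairwise disjoint, with $\#Q=k$ and $\#T=2k$. By Lemma \ref{lem:basic}(ii) and \eqref{eq:delta},
$$\sum_{e\in\Delta,\ \kappa(e)=Q}\delta_{\lk(e)}(T,U)=\sum_{U'\subseteq Q}\big(\delta_\Delta(T,U\cup U')-\delta_\Delta(T,U')\big)=O(\eta),$$
and the terms on the left are nonnegative integers.

The link of a bad face can be large, so we need two further estimates. Let $X$ be the complex of all colorful sets whose subsets of size at most $D+1$ belong to $\Delta$. Let $\Sigma$ consist of $\emptyset$ and all subsets of those $F\in X$ that have size at least $k$ and contain no good face.

\begin{lemma}\label{lem:sigma}
The complex $\Sigma$ has $O(\eta)$ nonempty faces.
\end{lemma}

\begin{proof}
Let $H_s=\dim\KK[\Sigma]_s$ for $s\geq1$. Up to a factor of at most $2^s$, this is the number of nonempty faces of size at most $s$. Each nonempty face of size at most $k$ is a subset of a bad face, so $H_k=O(\eta)$. It suffices to show that $H_{s+1}=O(H_s+\eta)$ for $k\leq s<d$. Note that $\KK[\Sigma]$ is a quotient of $\KK[\Delta]$ in degrees at most $D+1$.

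Let $s<D$. The type of a face of size $s+1$ has the form $S\cup\{c\}$, where $S\subseteq T$, $\#T=2s$ and $c\notin T$. Consider the component of $\KK[\Delta]$ of degree one in the color $c$, degree $s$ in $T$, and degree zero in the other colors. It is spanned by multiples of the $2s+2$ linear forms $\theta_c$, $y_c$, $\Theta_T$, together with $\delta_\Delta(T,\{c\})$ further elements. By \eqref{eq:delta}, $\Sigma$ has $O(H_s+\eta)$ faces of size $s+1$.

Now let $s\geq D$. By Theorem \ref{thm:PP}(ii), $\KK[\Delta]_{D+1}$ lies in an ideal generated by $d+1$ linear forms. The same is then true of $\KK[\Sigma]_{D+1}$, and hence of $\KK[\Sigma]_{s+1}$. So $H_{s+1}\leq(d+1)H_s$.
\end{proof}

Let $e$ be good and $\beta\in\cB(e)$. The pair $(e,\beta)$ is \emph{exceptional} if $\beta_T$ contains no good face for some $T\subseteq C\setminus\kappa(e)$ of size $2k$. In that case $\beta_T\subseteq\Sigma$, by Proposition \ref{prop:flat}(ii).

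\begin{lemma}\label{lem:exceptional}
There are $O(\eta)$ exceptional pairs.
\end{lemma}

\begin{proof}
Fix disjoint $Q,T\subseteq C$ with $\#Q=k$ and $\#T=2k$. We count the pairs with $\kappa(e)=Q$ and $\beta_T\subseteq\Sigma$. Let $\Gamma$ consist of the faces of $\Delta_{Q\cup T}$ whose part with colors in $T$ belongs to $\Sigma$. Put $R=\KK[\Gamma]/(\Theta_T)$, graded like $A(T)$. Then
$$R_{Q,k}\cong\bigoplus_{e\in\Delta,\ \kappa(e)=Q}E\big(\lk(e)_T\cap\Sigma\big).$$
For good $e$, Proposition \ref{prop:flat}(iii) shows that the summand of $e$ surjects onto the direct sum of the nonzero spaces $E(\beta_T)$ with $\beta\in\cB(e)$ and $\beta_T\subseteq\Sigma$. So the number of pairs is at most $\dim R_{Q,k}$.

Let $R'=R/(\theta_c:c\in Q)$. Lifts of a homogeneous basis of $R'$ generate $R$ as a module over $\KK[\theta_c:c\in Q]$, so $\dim R_{Q,k}\leq\sum_{U\subseteq Q}\dim R'_{U,k}$. Since $R'$ is a quotient of $A(T)$,
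$$\dim R'_{U,k}\leq\dim R'_{\emptyset,k}+\delta_\Delta(T,U)\leq\dim\KK[\Sigma]_k+\delta_\Delta(T,U)=O(\eta).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Say that a box $B$ of type $C$ is \emph{certified} at a good face $e\in B$ if $B/e\in\cB(e)$. We start with two observations.

(a) \emph{Let $e,e'$ be good faces with disjoint types, and let $e'\in\beta\in\cB(e)$. Then some $\beta'\in\cB(e')$ contains $e$ and satisfies $\beta'/e=\beta/e'$.} Indeed, $\cB(e)/e'$ and $\cB(e')/e$ are $k$-independent families with the same sum $z(\Delta)/(e\cup e')$. They have $d-2k\geq3k$ colors, so they coincide by Lemma \ref{lem:unique}.

(b) \emph{Let $e_1,e_2,e_3\in B$ be good faces with pairwise disjoint types. If $B$ is certified at $e_1$ and $e_2$, then it is certified at $e_3$.} Indeed, for $i=1,2$, observation (a) gives $\beta^i\in\cB(e_3)$ that agrees with $B$ outside $\kappa(e_i)\cup\kappa(e_3)$. The boxes $\beta^1$ and $\beta^2$ agree in at least $d-3k\geq k$ colors. So they are equal, and hence equal to $B/e_3$.

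Now let $(e,\beta)$ be a pair that is not exceptional. For any set $Y$ of at most $d-3k$ colors, $\beta$ contains a good face whose type is disjoint from $Y$. Choose a good face $e'\in\beta$, and let $\beta'$ be as in (a). Then $\beta$ and $\beta'$ combine to a box $B$ of type $C$ that is certified at $e$ and $e'$. Let $g\in B$ be any good face. Choose a good face $g_1\in\beta$ whose type avoids $\kappa(e')\cup\kappa(g)$, and a good face $g_2\in\beta$ whose type avoids $\kappa(e')\cup\kappa(g)\cup\kappa(g_1)$. By (b), $B$ is certified at $g_1$ and $g_2$, and then at $g$.

Let $\cB$ be the set of all boxes obtained in this way. Every $B\in\cB$ has the following two properties.
\begin{itemize}
\item[(c)] $B$ is certified at each of its good faces.
\item[(d)] For every set $Y$ of at most $d-3k$ colors, $B$ contains a good face whose type is disjoint from $Y$.
\end{itemize}

If $F\in B\in\cB$ and $\#F\leq d-3k$, then (c) and (d) give a good face $g$ with $F\in B/g\in\cB(g)$. So $F\in\Delta$ by Proposition \ref{prop:flat}(ii). This proves (i). As $D+1\leq d-3k$, it also shows that $B\subseteq X$.

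Next, for a good face $g$, the map $B\mapsto B/g$ from $\{B\in\cB:g\in B\}$ to $\cB(g)$ is injective. For if $B/g=B'/g$, choose a good face $g'\in B/g$. Then $B/g'$ and $B'/g'$ belong to $\cB(g')$ and agree in at least $d-2k$ colors. So they are equal, and $B=B'$.

Let $\#S=3k$. The chains $z(B_S)$, $B\in\cB$, lie in $Z_S(\Delta)$ by (i), and we claim that they are independent. Suppose that some relation involves $B$. By (d), $B$ has a good face $g$ with $\kappa(g)\subseteq S$. Applying $z\mapsto z/g$ gives a nontrivial relation among the restrictions to $S\setminus\kappa(g)$ of distinct members of $\cB(g)$, which is impossible. Thus $\#\cB\leq h_S$. Averaging over $S$ gives $\#\cB\leq q_{3k}\leq q_D$.

Finally, let $G$ be a term of $\omega=z(\Delta)+\sum_{B\in\cB}z(B)$. Then $G\in X$. If $G$ contains no good face, then $G\in\Sigma$. If $G$ contains a good face $e$, then $G\setminus e$ is a term of $\omega/e$. This chain is the sum of $z(\beta)$ over those $\beta\in\cB(e)$ that are not of the form $B/e$ with $e\in B\in\cB$, and for these $\beta$ the pair $(e,\beta)$ is exceptional. By Lemmas \ref{lem:sigma} and \ref{lem:exceptional}, $\omega$ has $O(\eta)$ terms. This proves (ii).
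\end{proof}

We now combine Theorem \ref{thm:stable} with the lemmas of Section \ref{sec:boxes}.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Put $w_i=\binom di(q_k-q_i)$ for $0\leq i<k$, and $I=\sum_iw_i$. We have to show that
\begin{equation}\label{eq:goal}
\sum_{i<k}\binom itw_i\leq M(d,k,t)\,I+O(\eta).
\end{equation}
Let $\cB$ be as in Theorem \ref{thm:stable}, and write $N=\#\cB$ and $r_S=r_S(\cB)$.

\emph{Step 1: the ranks.} Comparing $S$-ranks in Theorem \ref{thm:stable}(ii) gives $r_S\geq h_S-O(\eta)$. For $\#S\leq k$ we also have $r_S\leq h_S$, by Theorem \ref{thm:stable}(i) and Lemma \ref{lem:basic}(i). Moreover $r_S\leq N\leq q_k+\eta$. The average of $r_S$ over the sets of size $k$ is $q_k+O(\eta)$, so $N=q_k+O(\eta)$, and $N-r_S=O(\eta)$ for each set of size $k$. Since $r_S$ is increasing in $S$, we obtain
\begin{equation}\label{eq:ranks}
\sum_{\#S=i}(N-r_S)=\begin{cases}w_i+O(\eta)&\text{if }i<k,\\ O(\eta)&\text{if }i\geq k.\end{cases}
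\end{equation}
In particular, $\sum_Sr_S=2^dN-I+O(\eta)$. By the symmetry $q_i=q_{d-i}$, the number of facets of $\Delta$ is
$$\sum_{i=0}^d\binom diq_i=2^dN-2I+O(\eta).$$

\emph{Step 2: most facets lie in at most two boxes.} For $j\geq1$, let $n_j$ be the number of facets that lie in exactly $j$ boxes of $\cB$. Then $\sum_jjn_j=2^dN$ and $\sum_jn_j=f(\cB)$. Theorem \ref{thm:stable}(ii) gives $n_1\leq2^dN-2I+O(\eta)$. Therefore
\begin{equation}\label{eq:slack}
2\sigma(\cB)+\sum_{j\geq3}(j-2)n_j=2^dN+n_1-2\sum_Sr_S\leq O(\eta).
\end{equation}
Both terms on the left are nonnegative. So only $O(\eta)$ boxes have a facet that lies in three or more boxes, and we delete them. By \eqref{eq:ranks}, deleting $O(\eta)$ further boxes makes $\cB$ $k$-independent. The smaller set still satisfies the conclusion of Theorem \ref{thm:stable}, with a larger constant, so \eqref{eq:ranks} and \eqref{eq:slack} remain valid. We may thus assume that $\cB$ is $k$-independent, that $n_j=0$ for $j\geq3$, and that
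\begin{equation}\label{eq:n2}
\sigma(\cB)=O(\eta),\qquad n_2=2^dN-f(\cB)\leq I+O(\eta).
\end{equation}

\emph{Step 3: there are many closed components.} Let $\#T=t$, and let $F$ be a colorful set of type $C\setminus T$. Join two members of $\cB/F$ if they share a facet, and consider the connected components. Each facet lies in at most two members. Hence a subfamily has sum zero exactly when it is a union of closed components, and the number of closed components is $\#(\cB/F)-r_T(\cB/F)$. By Lemma \ref{lem:local}, the sum of these numbers over $F$ is at least
$$2^{d-t}N-\sum_{S\supseteq T}r_S-\sigma(\cB)=\sum_{S\supseteq T}(N-r_S)-O(\eta).$$
Summing over $T$ and using \eqref{eq:ranks}, we find at least $\sum_{i<k}\binom itw_i-O(\eta)$ triples $(T,F,\cK)$ in which $\cK$ is a closed component of $\cB/F$.

The function $f$ is additive over components and each $r_S$ is subadditive. So the sum of $\sigma(\cK)$ over the components of $\cB/F$ is at most $\sigma(\cB/F)$. By Lemma \ref{lem:local} and \eqref{eq:n2}, all but $O(\eta)$ of our triples have $\sigma(\cK)=0$.

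\emph{Step 4: there are few closed components.} Consider a triple with $\sigma(\cK)=0$. Lemma \ref{lem:PS} gives distinct boxes $B,B'\in\cB$ that share a facet containing $F$, contribute to $\cK$, and satisfy
$$a:=\#(T\setminus Y)\leq3\sqrt t,\qquad\text{where }Y=\{c\in C:B_c=B'_c\}.$$
The triple is determined by $\{B,B'\}$, $T$ and $F$. By $k$-independence, $\#Y\leq k-1$. Given $\{B,B'\}$ and $a$, there are therefore at most $\binom{k-1}{t-a}\binom da$ choices for $T$. The set $F$ is a common face of $B$ and $B'$, and these boxes have exactly one common vertex in each color outside $Y$. So there are $2^{\#(Y\setminus T)}=2^{\#Y+a-t}$ choices for $F$. In total, the pair $\{B,B'\}$ accounts for at most $M(d,k,t)\,2^{\#Y}$ triples.

The boxes $B$ and $B'$ share exactly $2^{\#Y}$ facets, so the sum of $2^{\#Y}$ over all pairs that share a facet is $n_2$. Thus at most $M(d,k,t)\,n_2$ triples have $\sigma(\cK)=0$. Together with Step 3 and \eqref{eq:n2}, this proves \eqref{eq:goal}.
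\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t=\lfloor\varepsilon k/2\rfloor$ and $M=M(d,k,t)$. The hypothesis on $k$ gives $t>256\,\varepsilon^{-2}(\log d)^2$. Put $p_s=q_s-q_{s-1}\geq0$. Theorem \ref{thm:explicit} says that
$$\sum_{s=1}^kc_sp_s\leq K\sum_{s=k+1}^Dp_s,\qquad\text{where }c_s=\sum_{i<s}\left(\binom it-M\right)\binom di .$$
By \eqref{eq:gq}, and since there are only finitely many choices of $k,t,s$ for each $d$, it is enough to show that $c_s>0$ for $s\in J$.

As $s\leq d/6$, we have $\sum_{i<s}\binom di\leq2\binom d{s-1}$, and so
$$c_s\geq\binom d{s-1}\left(\binom{s-1}t-2M\right).$$
For $s\in J$,
$$\binom{s-1}t\geq\Big(\frac{s-t}k\Big)^t\binom{k-1}t\geq(1+\varepsilon)^t\,2^{-t}\binom{k-1}t .$$
Since $t\leq(k-1)/2$, we have $\binom{k-1}{t-a}\leq\binom{k-1}t$, and therefore
$$2M\leq4(2d)^{3\sqrt t}\,2^{-t}\binom{k-1}t .$$
Finally, $(1+\varepsilon)^t\geq e^{\varepsilon t/2}>e^{8\sqrt t\log d}\geq4(2d)^{3\sqrt t}$. Hence $c_s>0$.
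\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (i), take $\varepsilon=\frac12$, so that $J=\{k\}$. The resulting inequality holds on $\mathrm{Cone}_d$ and fails on the $k$th coordinate ray.

For (ii), the condition $\bg_{k+1}=0$ implies $\bg_s=0$ for $k<s\leq D$, by \cite[Theorem 1.5]{JM}. Also $\bg_s\leq sh_s\leq sn^s$. Theorem \ref{thm:main} now gives $\sum_s\bg_s=O(n^{(\frac12+\varepsilon)k})$, and the number of facets is at most $2^dq_D=O(1+\sum_s\bg_s)$.
\end{proof}

\begin{remark}\label{rem:known}
Let $k$ be as in Corollary \ref{cor:main}(i), and consider the vectors
$$h_i=\binom di\,m^{\min\{i,\,k,\,d-i\}}\qquad(0\leq i\leq d).$$
They satisfy $\bg_i\geq0$. Comparing orders of growth shows that, for large $m$, they also satisfy the conditions of the $g$-theorem and count the faces, by size, of a $d$-colorable complex. So they are $h$-vectors of simplicial polytopes \cite{BL} and of balanced Cohen--Macaulay complexes \cite{BFS}. By Theorem \ref{thm:main}, for large $m$ they are not $h$-vectors of balanced spheres.
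\end{remark}

\begin{remark}
The term $a=0$ of $M(d,k,t)$, which is the source of the number $\frac12$ in Theorem \ref{thm:main}, cannot be lowered. Take the free sum of a $(k-1)$-dimensional cross-polytope with a balanced connected sum of two $(d-k+1)$-dimensional cross-polytopes. Then $q_D=q_k=2$ and $w_i=\binom{k-1}i$, so
$$\sum_{i<k}\binom itw_i=2^{-t}\binom{k-1}t\,I .$$
We do not know whether $\frac12$ is optimal in Theorem \ref{thm:main} itself.
\end{remark}

\begin{remark}\label{rem:rays}
The first and the last coordinate rays always belong to $\mathrm{Cone}_d$. The first is given by balanced connected sums of cross-polytopes. The last is the limit of free sums of $D$ polygons with a large even number of vertices, together with a segment if $d$ is odd. So $\mathrm{Cone}_d$ is the orthant for $d\leq5$. We do not know the smallest $d$ for which it is not. We also do not know which of the other rays with $k<4800(\log d)^2$ or $k>(d-2)/6$ belong to it.
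\end{remark}

\begin{thebibliography}{JMNS}

\bibitem[AKN]{AKN}
R.~M. Adin, D. Kalmanovich and E. Nevo, On the cone of $f$-vectors of cubical polytopes, \emph{Proc. Amer. Math. Soc.} \textbf{147} (2019), 1851--1866.

\bibitem[Ad]{Ad}
K. Adiprasito, Toric chordality, \emph{J. Math. Pures Appl.} \textbf{108} (2017), 783--807.

\bibitem[BL]{BL}
L.~J. Billera and C.~W. Lee, A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes, \emph{J. Combin. Theory Ser. A} \textbf{31} (1981), 237--255.

\bibitem[BFS]{BFS}
A. Bj\"orner, P. Frankl and R.~P. Stanley, The number of faces of balanced Cohen--Macaulay complexes and a generalized Macaulay theorem, \emph{Combinatorica} \textbf{7} (1987), 23--34.

\bibitem[Ha]{Ha}
\emph{Hardness of deciding flag $f$-vectors of balanced polytopes}, preprint, arXiv:2612.21494.

\bibitem[JM]{JM}
M. Juhnke-Kubitzke and S. Murai, Balanced generalized lower bound inequality for simplicial polytopes, arXiv:1503.06430.

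\bibitem[JMNS]{JMNS}
M. Juhnke-Kubitzke, S. Murai, I. Novik and C. Sawaske, A generalized lower bound theorem for balanced manifolds, arXiv:1608.07783.

\bibitem[KX]{KX}
K. Karu and E. Xiao, On the anisotropy theorem of Papadakis and Petrotou, arXiv:2204.07758.

\bibitem[KN]{KN}
S. Klee and I. Novik, Lower bound theorems and a generalized lower bound conjecture for balanced simplicial complexes, \emph{Mathematika} \textbf{62} (2016), 441--477.

\bibitem[Kr]{Kr}
J.~B. Kruskal, Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics, \emph{Linear Algebra Appl.} \textbf{18} (1977), 95--138.

\bibitem[MW]{MW}
P. McMullen and D.~W. Walkup, A generalized lower-bound conjecture for simplicial polytopes, \emph{Mathematika} \textbf{18} (1971), 264--273.

\bibitem[Ob]{Ob}
R. Oba, Multigraded strong Lefschetz property for balanced simplicial complexes, arXiv:2408.17110.

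\bibitem[PP]{PP}
S.~A. Papadakis and V. Petrotou, The characteristic 2 anisotropicity of simplicial spheres, arXiv:2012.09815.

\bibitem[PS]{PS}
M.~A. Perles and G.~C. Shephard, Facets and nonfacets of convex polytopes, \emph{Acta Math.} \textbf{119} (1967), 113--145.

\bibitem[St1]{St0}
R.~P. Stanley, Balanced Cohen--Macaulay complexes, \emph{Trans. Amer. Math. Soc.} \textbf{249} (1979), 139--157.

\bibitem[St2]{St1}
R.~P. Stanley, The number of faces of a simplicial convex polytope, \emph{Adv. Math.} \textbf{35} (1980), 236--238.

\bibitem[St3]{St}
R.~P. Stanley, \emph{Combinatorics and Commutative Algebra}, second edition, Birkh\"auser, Boston, 1996.

\bibitem[Str]{Str}
V. Strassen, Rank and optimal computation of generic tensors, \emph{Linear Algebra Appl.} \textbf{52/53} (1983), 645--685.

\end{thebibliography}

\end{document}
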